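# Torus-equivariant specialisation of test configurations by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Codogni and Stoppa proved that a test configuration specialises to a torus-invariant filtration whose asymptotic Chow weight is at most the original Donaldson–Futaki invariant. If this filtration is finitely generated, it defines a flat limit of the test configuration. We deduce both statements from two facts: passing to initial terms respects products, and it preserves dimensions. No geometric invariant theory is used.

## 1. Introduction

### Previous work

The theorem in question is [CS, Theorem 2], and the only complete proof I know is the original one. It specialises the filtration along a generic one-parameter subgroup of the torus and has three steps.

1. Chow weights are identified with Hilbert–Mumford weights on Chow varieties.
2. These weights are shown not to increase under specialisation. This uses the existence of a maximal torus in the intersection of two parabolic subgroups, and conjugacy of maximal tori.
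3. The flat limit is identified by choosing simultaneous generators for two Rees algebras, taking flat closures, and comparing Hilbert functions of central fibres.

Equivariant test configurations are known to detect K-semistability for torus actions on log Fano pairs [LX]. The recent preprint [K, Theorem 5.1] states the same for connected reductive groups acting on smooth polarised manifolds. Those results concern the sign of the invariant for restricted classes of varieties, and do not contain the theorem proved here.

### What is new

The contribution is the proof, which occupies Section 3.

* Steps 1 and 2 are replaced by one inclusion of filtrations, (4).
* Step 3 is replaced by one chain of dimension inequalities, (5). It identifies every fibre of an explicit family, and flatness follows.
* No generic one-parameter subgroup is needed. This also repairs a point in [CS]: for a torus of higher rank, there may be no one-parameter subgroup whose limit filtration is invariant in all degrees. Section 4 gives an example.

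The tools are classical. Initial algebras and their flat degenerations come from the theory of subalgebra bases [RS, CHV]. Initial terms were used in K-stability in [CS, LX], and with a lexicographic order on toric varieties in [BJ, §7]. The minimality of the approximating filtrations is noted in [Sz, §3.2]. Hattori [H] uses the asymptotic Chow weight as a lower bound for a Donaldson–Futaki invariant defined from the weight function, which is close in spirit to part (a) below. None of these results is assumed. We use only the standard dictionary between filtrations and test configurations, which is needed to state the theorem.

## 2. Definitions and statement

We follow the conventions of [Sz, CS]. Let $(X,L)$ be a complex polarised variety of dimension $n$ whose section ring
$$R=\bigoplus_{k\ge0}R_k,\qquad R_k=H^0(X,L^k),$$
is generated by $R_1$. Put $h(k)=\dim R_k$ and $R^{[r]}=\bigoplus_l R_{rl}$.

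A *filtration* $F$ of $R$ is an exhaustive chain of graded subspaces $\mathbb C=F_0R\subset F_1R\subset\cdots$ with $F_iR\cdot F_jR\subset F_{i+j}R$. We put $F_{-1}R=0$. The filtration is *finitely generated* if its Rees algebra
$$\operatorname{Rees}(F)=\bigoplus_{k,i}t^iF_iR_k\subset R[t]$$
is finitely generated. Its weight functions are
$$w_F(k)=-\sum_i i\dim\frac{F_iR_k}{F_{i-1}R_k},\qquad d_F(k)=\sum_i i^2\dim\frac{F_iR_k}{F_{i-1}R_k}.$$
Summation by parts gives, for fixed $k$ and all large $M$,
$$w_F(k)=\sum_{i<M}\dim F_iR_k-Mh(k).\tag{1}$$

The same definitions apply to $R^{[r]}$. We write $F^{(r)}$ for the smallest filtration of $R^{[r]}$ that agrees with $F$ on $R_r$. Its Rees algebra is generated over $\mathbb C[t]$ by the spaces $t^iF_iR_r$. If $F$ is finitely generated, then $F^{(r)}=F$ on $R^{[r]}$ for all sufficiently divisible $r$, by the usual property of Veronese subalgebras.

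**The dictionary** ([WN], [Sz, §3.1], [BHJ, Proposition 2.15]). A finitely generated filtration defines a test configuration $\mathcal X=\operatorname{Proj}\operatorname{Rees}(F)\to\mathbb A^1_t$. The grading by $k$ defines Proj and the polarisation $\mathcal L$, and the grading by $i$ defines the $\mathbb C^*$-action. Every test configuration arises in this way, up to replacing $\mathcal L$ by a power and twisting its linearisation by a character. These operations do not change the invariants
$$\operatorname{DF}(\mathcal X,\mathcal L)=\frac{a_1b_0-a_0b_1}{a_0^2},\qquad \|(\mathcal X,\mathcal L)\|_{L^2}^2=c_0-\frac{b_0^2}{a_0},$$
where, for sufficiently divisible $k$,
$$h(k)=a_0k^n+a_1k^{n-1}+\cdots,\quad w_F(k)=b_0k^{n+1}+b_1k^n+\cdots,\quad d_F(k)=c_0k^{n+2}+\cdots.$$

The *Chow weights* of an arbitrary filtration are
$$\operatorname{Chow}_r(F)=\frac{r\,b_0(F^{(r)})}{a_0}-\frac{w_F(r)}{h(r)},\qquad \operatorname{Chow}_\infty(F)=\liminf_{r\to\infty}\operatorname{Chow}_r(F).$$
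If $F$ defines $(\mathcal X,\mathcal L)$, then $b_0(F^{(r)})=b_0$ for sufficiently divisible $r$. The expansions above show that $\operatorname{Chow}_r(F)$ tends to $\operatorname{DF}(\mathcal X,\mathcal L)$ along such $r$. Hence
$$\operatorname{Chow}_\infty(F)\le \operatorname{DF}(\mathcal X,\mathcal L).\tag{2}$$

**Theorem.** *Let a torus $T$ act on $(X,L)$. To every filtration $F$ of $R$ one can associate a $T$-invariant filtration $\bar F$ with the following properties.*

**(a)** *For every $r\geq 1$ we have $\operatorname{Chow}_r(\bar F)\le\operatorname{Chow}_r(F)$. Hence $\operatorname{Chow}_\infty(\bar F)\le\operatorname{Chow}_\infty(F)$. If $F$ defines a test configuration $(\mathcal X,\mathcal L)$, then*
$$\operatorname{Chow}_\infty(\bar F)\le\operatorname{DF}(\mathcal X,\mathcal L).$$

**(b)** *Suppose that $F$ defines $(\mathcal X,\mathcal L)$ and that $\bar F$ is finitely generated. Then $\bar F$ defines a $T$-equivariant test configuration $(\bar{\mathcal X},\bar{\mathcal L})$ with the same Donaldson–Futaki invariant and $L^2$ norm, and this is a flat one-parameter limit of $(\mathcal X,\mathcal L)$.*

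*More precisely, take both test configurations with a sufficiently divisible exponent $r$. There is a flat polarised family $\mathcal Y\to\mathbb A^1_t\times\mathbb A^1_\tau$, with a $\mathbb C^*$-action scaling $t$ and fixing $\tau$, whose slice $\mathcal Y_\tau$ is the test configuration $\mathcal X$ for $\tau\ne0$ and $\bar{\mathcal X}$ for $\tau=0$. It embeds in $\mathbb P(R_r^\vee)\times\mathbb A^2$, extending the standard embedding of $X$ over $t=1$, in such a way that $\mathcal Y_\tau=\lambda(\tau)\cdot\mathcal Y_1$ for a one-parameter subgroup $\lambda$ of $T$ and all $\tau\neq0$.*

## 3. Proof

### The construction

Write $T=(\mathbb C^*)^e$ and order its weight lattice $\mathbb Z^e$ lexicographically. For $0\ne s\in R_k$, let $\operatorname{in}(s)$ be its nonzero component of lowest weight. For a subspace $W\subset R_k$, let $\operatorname{in}(W)$ be the span of the initial terms of its nonzero elements. This space is $T$-invariant, and
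$$\operatorname{in}(s)\operatorname{in}(s')=\operatorname{in}(ss'),\qquad \dim\operatorname{in}(W)=\dim W.\tag{3}$$
The first identity holds because $R$ is a domain and the order is compatible with addition. For the second, let $W_{\ge u}$ and $W_{>u}$ consist of the elements of $W$ involving only weights $\ge u$ and $>u$ respectively. Taking the component of weight $u$ identifies $W_{\ge u}/W_{>u}$ with the weight $u$ part of $\operatorname{in}(W)$. Now sum over $u$.

For a filtration $F$ of $R$, or of $R^{[r]}$, define
$$\bar F_iR_k=\operatorname{in}(F_iR_k).$$
By (3), this is a $T$-invariant filtration whose pieces have the same dimensions as those of $F$. In particular, $w_{\bar F}=w_F$ and $d_{\bar F}=d_F$.

### Proof of (a)

The filtration $\overline{F^{(r)}}$ agrees with $\bar F$ on $R_r$, and $(\bar F)^{(r)}$ is the smallest filtration of $R^{[r]}$ that does so. Therefore
$$(\bar F)^{(r)}\subset\overline{F^{(r)}}.\tag{4}$$
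By (1), for every multiple $k$ of $r$,
$$w_{(\bar F)^{(r)}}(k)\le w_{\overline{F^{(r)}}}(k)=w_{F^{(r)}}(k).$$
Dividing by $k^{n+1}$ and letting $k\to\infty$ gives $b_0((\bar F)^{(r)})\le b_0(F^{(r)})$. Since $w_{\bar F}(r)=w_F(r)$, we obtain $\operatorname{Chow}_r(\bar F)\le\operatorname{Chow}_r(F)$. Take lower limits and apply (2). ∎

### Proof of (b)

The torus acts on the bigraded $\mathbb C[t]$-algebra $\operatorname{Rees}(\bar F)$, so $(\bar{\mathcal X},\bar{\mathcal L})$ is $T$-equivariant. Its Donaldson–Futaki invariant and norm are those of $(\mathcal X,\mathcal L)$, because $w_{\bar F}=w_F$ and $d_{\bar F}=d_F$. It remains to construct $\mathcal Y$.

**The family.** Take $r$ sufficiently divisible, and let $A$ and $\bar A$ be the Rees algebras of $F$ and $\bar F$ restricted to $R^{[r]}$. Going up the flag $\bar F_\bullet R_r$, choose elements $s_j\in F_{i_j}R_r$ such that, for each $i$, the terms $\operatorname{in}(s_j)$ with $i_j\le i$ form a basis of $\bar F_iR_r$. By the choice of $r$, the elements $t^{i_j}\operatorname{in}(s_j)$ generate $\bar A$ over $\mathbb C[t]$.

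Only finitely many weights occur in $R_r$. So for a large integer $q$, pairing with the one-parameter subgroup $\lambda(\tau)=(\tau^{q^{e-1}},\dots,\tau^q,\tau)$ is strictly increasing on these weights. Let $m_j$ be the $\lambda$-weight of $\operatorname{in}(s_j)$. Then
$$s_j(\tau):=\tau^{-m_j}\lambda(\tau)s_j$$
lies in $R_r[\tau]$, and $s_j(0)=\operatorname{in}(s_j)$. Put
$$B=\mathbb C[t,\tau]\big[\,t^{i_j}s_j(\tau)\,\big]_j\subset R[t,\tau],\qquad \mathcal Y=\operatorname{Proj}B.$$
The algebra $B$ is bigraded by the degree $k$ in $R$ and the degree $i$ in $t$. As before, these gradings give the polarisation and the $\mathbb C^*$-action. Each piece $B_{k,i}$ is a submodule of $t^iR_k[\tau]$, so it is a free $\mathbb C[\tau]$-module of finite rank.

**Its slices.** Setting $\tau=0$ gives a surjection $B/\tau B\to\bar A$. Let $A'\subset A$ be the $\mathbb C[t]$-subalgebra generated by the $t^{i_j}s_j$. The automorphism $\lambda(\tau)$ of $R[t,\tau^{\pm1}]$ carries $A'[\tau^{\pm1}]$ onto $B[\tau^{-1}]$. Hence
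$$\dim\bar A_{k,i}\ \le\ \operatorname{rank}B_{k,i}\ =\ \dim A'_{k,i}\ \le\ \dim A_{k,i}.\tag{5}$$
The two ends are equal by (3), so equality holds throughout. Thus
$$B/\tau B\cong\bar A,\qquad B[\tau^{-1}]\cong A[\tau^{\pm1}]$$
as bigraded algebras. This says that $\mathcal Y_0\cong\bar{\mathcal X}$ and $\mathcal Y_\tau\cong\mathcal X$ for $\tau\ne0$, as test configurations.

**Flatness.** For $r\mid k$, both $A_k$ and $\bar A_k$ are free $\mathbb C[t]$-modules of rank $h(k)$. So the finitely generated $\mathbb C[t,\tau]$-module $B_k$ has fibre dimension $h(k)$ at every closed point of $\mathbb A^2$. It is therefore locally free, and $\mathcal Y$ is flat over $\mathbb A^2$. In particular, restricting to $t=0$ shows that the central fibre of $\bar{\mathcal X}$ is a flat limit of that of $\mathcal X$.

**The embedding.** The determinant of the vectors $s_j(\tau)$ is a constant times a power of $\tau$, and it is nonzero at $\tau=0$. So these vectors form a $\mathbb C[\tau]$-basis of $R_r[\tau]$. The surjection of $\mathbb C[t,\tau]$-algebras
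$$\phi:\operatorname{Sym}(R_r)[t,\tau]\to B,\qquad s_j(\tau)\mapsto t^{i_j}s_j(\tau),$$
embeds $\mathcal Y$ in $\mathbb P(R_r^\vee)\times\mathbb A^2$. At $t=1$ it is multiplication of sections, which gives the standard embedding of $X$. For each value $\tau\ne0$ we have $\phi_\tau=\lambda(\tau)\phi_1\lambda(\tau)^{-1}$, as one checks on the $s_j(\tau)$. Taking kernels gives $\mathcal Y_\tau=\lambda(\tau)\cdot\mathcal Y_1$. ∎

## 4. Comparison with one-parameter specialisation

This section is not needed for the proof.

Apply the theorem to $\mathbb C^*$ acting through a one-parameter subgroup $\lambda$ of $T$. Then $\bar F$ is the limit $\lim_{\tau\to0}\lambda(\tau)F$, taken piece by piece in Grassmannians. This is the filtration used in [CS]. So whenever that filtration is $T$-invariant, our argument proves the theorem for that same filtration.

In general, however, no choice of $\lambda$ makes it $T$-invariant. The following example uses the invariants of the alternating group $A_3$, a standard example of an algebra with no finite subalgebra basis [G].

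**Example.** Let $(X,L)=(\mathbb P^2,\mathcal O(1))$, with the diagonal torus $T=(\mathbb C^*)^3$ acting on $R=\mathbb C[x_1,x_2,x_3]$. Let $S\subset R$ be the ring of invariants of the cyclic permutation $\sigma$ of the variables. Let $F$ be the filtration whose Rees algebra is generated over $\mathbb C[t]$ by $t^2R_1$ and all the spaces $t^kS_k$. It is finitely generated because $S$ is, and $F_kR_k=S_k$.

*For every one-parameter subgroup $\lambda$ of $T$ and every $r\geq1$, the filtration $\lim_{\tau\to0}\lambda(\tau)F$ is not $T$-invariant on $R^{[r]}$.*

Indeed, $S_k$ has a basis of orbit sums of monomials, and these have disjoint supports. Their parts of lowest $\lambda$-weight form a basis of $\lim\lambda(\tau)S_k$. This limit is $T$-invariant only if each of those parts is a single monomial.

Let $v$ be the weight vector of $\lambda$ on the variables. Adding a multiple of $(1,1,1)$ does not change the limit, so we may assume that $v$ has nonnegative entries. If its entries are equal, then $x_1^r+x_2^r+x_3^r$ is its own lowest part. Otherwise
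$$v\cdot\sigma v=v\cdot\sigma^2v=v_1v_2+v_2v_3+v_3v_1<v\cdot v,$$
so the lowest part of the orbit sum of $x^{rv}$ is the binomial $x^{r\sigma v}+x^{r\sigma^2v}$. This proves the claim.

The example also shows that $\bar F$ need not be finitely generated when $F$ is, which recovers the conclusion of [CS, Appendix]. If it were, then in the proof of (b) a $\mathbb C[\tau]$-basis of $t^{-i}B_{k,i}$ would specialise to a basis of $\lambda(\tau)F_iR_k$ for $\tau\ne0$, and to a basis of $\bar F_iR_k$ for $\tau=0$. Thus $\lim\lambda(\tau)F=\bar F$ would be $T$-invariant on $R^{[r]}$, contradicting the claim.
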